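\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Diff}{\operatorname{Diff}^1(M)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title[Symbolic extensions and domination: a short proof]{Symbolic extensions and domination for generic homoclinic classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arbieto, Armijo, Catalan and Senos proved that, for a $C^1$-generic diffeomorphism of a closed manifold, a homoclinic class with a symbolic extension has a dominated splitting $E\oplus F_1\oplus\dots\oplus F_k\oplus G$ in which the bundles $F_i$ are one-dimensional and not hyperbolic. We give a short proof that creates no homoclinic tangency. The horseshoes it needs are given by an explicit series, and their return maps have constant derivative. A count of words replaces the entropy theory of symbolic extensions.
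\end{abstract}

\maketitle

\section{Introduction}

\emph{Coding} orbits by sequences of finitely many symbols is one of the basic methods of dynamics. A system whose orbits can all be recovered continuously from such sequences is said to have a \emph{symbolic extension}. Expansive homeomorphisms have one, and so do the asymptotically $h$-expansive ones \cite{BFF}. The latter include the $C^\infty$ diffeomorphisms \cite{Buz} and the $C^1$ diffeomorphisms away from homoclinic tangencies \cite{LVY}. The general theory is due to Boyle and Downarowicz \cite{BD}. For intermediate smoothness, see \cite{LY} and its references.

In the $C^1$ topology, symbolic extensions often fail to exist. Downarowicz and Newhouse \cite{DN} showed that a generic area preserving surface diffeomorphism has none unless it is Anosov. Symplectic and volume preserving versions were obtained in \cite{CT} and \cite{C}, and dissipative ones in \cite{A} and \cite{DF}. Arbieto, Armijo, Catalan and Senos \cite{AACS} then treated all homoclinic classes of a generic diffeomorphism. The purpose of this article is to give a simpler proof of their main theorem, which we now state.

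Throughout, $M$ is a closed Riemannian manifold of dimension $d\geq2$, and $\Diff$ is the space of its $C^1$ diffeomorphisms, with the $C^1$ topology.

\begin{definition}
A \emph{symbolic extension} of a homeomorphism $f$ of a compact metric space $X$ consists of a two-sided subshift $(Y,\sigma)$ over a finite alphabet and a continuous surjection $\pi:Y\to X$ with $\pi\circ\sigma=f\circ\pi$.
\end{definition}

The \emph{index} of a hyperbolic periodic point is its stable dimension. Let $\alpha$ and $\beta$ be the least and the greatest index occurring in a homoclinic class. A \emph{good decomposition} of the class is a dominated splitting $E\oplus F_1\oplus\dots\oplus F_{\beta-\alpha}\oplus G$ over it with $\dim E=\alpha$, $\dim G=d-\beta$ and $\dim F_i=1$ for all $i$.

\begin{theorem}[\cite{AACS}]\label{main}
For every $f$ in a residual subset $\cR$ of $\Diff$, each homoclinic class $H(p,f)$ satisfies at least one of the following:
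\begin{itemize}
\item[a)] it has a good decomposition;
\item[b)] the restriction of $f$ to it has no symbolic extension.
\end{itemize}
\end{theorem}

Like \cite{AACS}, we follow the plan of \cite{DN}. One looks for a family of periodic orbits, each approximated by horseshoes of definite entropy whose own periodic orbits are again in the family. In \cite{AACS} the horseshoes come from a homoclinic tangency, provided by Gourmelon's theorem \cite{G}. The tangency is flattened and then bent into Newhouse's snake \cite{N}. The Lyapunov exponents of the resulting horseshoe are estimated, and the tangency is passed on to the next periodic orbit. The conclusion follows from Sigmund's approximation theorem and a criterion of Burguet \cite{Bur}. Buzzi, Crovisier and Fisher \cite{BCF} later built linear horseshoes of optimal entropy near long periodic orbits with weak domination, preserving homoclinic relations. Their construction is the closest to ours. It gives much more than is needed here, and it also passes through a tangency and uses substantial perturbation results.

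Our proof rests on three elementary lemmas.

The first (Lemma \ref{angle}) produces a transverse homoclinic point with a small angle, which is all we need in place of a tangency. This weak form of Gourmelon's theorem follows from Ma\~n\'e's classical argument \cite{M}, also used in \cite{PS,W}, applied along a homoclinic orbit.

The second (Lemma \ref{stair}) is the main simplification. Near a periodic point with a small angle and linear return map $L$, we replace the snake by a \emph{staircase}, a perturbation that is a translation on each of its steps. The horseshoe lives on the steps, so the derivative of its return map is still exactly $L$, and its hyperbolicity needs no estimate. Its points are sums of shifted copies of one homoclinic orbit, a device borrowed from algebraic dynamics (see \cite{LS}). To our knowledge this variant of Newhouse's construction is new.

The third (Lemma \ref{count}) is a version of the criterion of \cite{DN}, proved directly by counting words.

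Apart from textbook material and Franks' lemma, we quote only the generic statement (G) below. It is also an input in \cite{AACS}, and it concerns neither entropy nor domination. We use it only in the last section.

Section \ref{defs} fixes notation and lists the facts we quote. Section \ref{prop} constructs the horseshoes, Section \ref{one} proves the theorem for one index at a time, and Section \ref{end} deduces Theorem \ref{main}.

\section{Definitions}\label{defs}

We write $O(x)$ for the orbit of $x$, and \emph{period} means least period. Two hyperbolic periodic points $p,q$, or their orbits, are \emph{related} if $W^u(O(p))$ meets $W^s(O(q))$ transversally at some point, and likewise with $p$ and $q$ exchanged. This is an equivalence relation. It preserves the index and persists under small perturbations. The \emph{homoclinic class} $H(p,f)$ is the closure of the set of transverse intersections of $W^s(O(p))$ and $W^u(O(p))$. It is also the closure of the set of periodic points related to $p$, so related points have the same class.

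\subsection{Domination}

A continuous invariant splitting $E_1\oplus\dots\oplus E_k$ of $TM$ over a compact invariant set $K$ is \emph{dominated} if there are $C>0$ and $0<\kappa<1$ with
\[
\|Df^n|E_i(x)\|\,\|Df^{-n}|E_j(f^nx)\|\leq C\kappa^n\qquad(x\in K,\ n\geq0,\ i<j).
\]
The extremal bundles may be zero. A dominated splitting $E\oplus F$ with $\dim E=i$ is called \emph{$i$-dominated}. We use two facts from \cite[Appendix B.1]{BDV}.

\begin{itemize}
\item[(D1)] Let $E\oplus F$ be an invariant splitting over an invariant set $T$, with $\dim E=i$. If for some $n\geq1$ we have $|Df^nv|\leq\frac12|Df^nw|$ for all $x\in T$ and all unit vectors $v\in E_x$, $w\in F_x$, then $\overline T$ has an $i$-dominated splitting.
\item[(D2)] If $K$ has an $i$-dominated splitting $E_i\oplus G_i$ for each $\alpha\leq i\leq\beta$, then these splittings are nested, and
\[
E_\alpha\oplus(G_\alpha\cap E_{\alpha+1})\oplus\dots\oplus(G_{\beta-1}\cap E_\beta)\oplus G_\beta
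\]
is a dominated splitting whose middle bundles are one-dimensional.
\end{itemize}

\subsection{Hyperbolicity}

Let $c>0$. A compact hyperbolic set $K$, with splitting $E^s\oplus E^u$, is \emph{$c$-hyperbolic} if there are $C>0$ and $c'>c$ such that $\|Df^n|E^s\|$ and $\|Df^{-n}|E^u\|$ are at most $Ce^{-c'n}$ on $K$ for all $n\geq0$. Equivalently, both norms are less than $e^{-cm}$ on $K$ for a single time $n=m\geq1$. The \emph{angle} at $x\in K$ is
\[
\angle(x)=\min\{|v-w|:\ v\in E^s_x,\ w\in E^u_x,\ |v|=|w|=1\}.
\]
The following facts are standard \cite[Sections 6.4, 6.5 and 18.2]{KH}.

\begin{itemize}
\item[(H1)] A $c$-hyperbolic set $K$ of $f$ has a compact neighborhood whose maximal $g$-invariant subset is $c$-hyperbolic for all $g$ near $f$, with splitting continuous in $(x,g)$. Moreover, $f|K$ is conjugate to the restriction of $g$ to an invariant set, by a homeomorphism that tends to the inclusion as $g\to f$.
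\item[(H2)] Let $O(q)$ be a $c$-hyperbolic periodic orbit and $x\notin O(q)$ a transverse homoclinic point of it. Then $K=O(q)\cup O(x)$ is $c$-hyperbolic, with splitting tangent to the invariant manifolds of $O(q)$. There are periodic points $r_j\to x$ related to $q$ such that $O(r_j)\to K$ in the Hausdorff metric and the mean of $\dist(\cdot,O(q))$ over $O(r_j)$ tends to $0$.
\end{itemize}

Let us explain why the rate $c$ is kept. In (H1), the strict inequalities at time $m$ persist because the splitting is continuous. In (H2), choose $c'>c$ and $m$ such that both norms at time $m$ are less than $e^{-c'm}$ on $O(q)$. By continuity this holds at all but finitely many points of $K$. An orbit visits each exceptional point at most once, so these points affect only the constant $C$.

The points $r_j$ are given by the Anosov closing lemma, applied to longer and longer segments of $O(x)$ with both ends tending to $q$. They are related to $q$ because their orbits pass arbitrarily near $q$ and, by (H1), have local invariant manifolds of uniform size.

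\subsection{Genericity and perturbations}

A subset of $\Diff$ is \emph{residual} if it contains a countable intersection of open dense sets. We quote two results.

\begin{itemize}
\item[(G)] There is a residual set $\cR_0$ such that, for $f\in\cR_0$, any two homoclinic classes are equal or disjoint \cite{CMP,BC}, and the indices of the hyperbolic periodic points in a class form an interval of integers \cite[Theorem 1]{ABCDW}.
\item[(F)] (Franks \cite{F}.) For each neighborhood $\cV$ of $f$ there is $0<\eta<1$ with the following property. Given a finite set $Z\subset M$, a neighborhood $W$ of $Z$ and linear maps $B_y:T_yM\to T_yM$ with $\|B_y\|\leq\eta$ for $y\in Z$, some $g\in\cV$ equals $f$ on $Z\cup(M\setminus W)$ and satisfies $Dg(y)=Df(y)(I+B_y)$ for $y\in Z$.
\end{itemize}

\subsection{Measures and entropy}

A \emph{horseshoe} of period $t$ on $N\geq2$ symbols is a disjoint union $\La=\La_0\cup f(\La_0)\cup\dots\cup f^{t-1}(\La_0)$, where the \emph{base} $\La_0$ is compact and $f^t$-invariant, and $f^t|\La_0$ is conjugate to the full shift on $N$ symbols. Its entropy is $\frac1t\log N$, and its periodic points are dense in it. If $\La$ is hyperbolic, then all its periodic orbits are related, since any two are joined in both directions by orbits inside $\La$.

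We also need the basic properties of subshifts \cite[Chapters 7 and 8]{Wa}.

\begin{itemize}
\item[(E)] If a subshift has $w_n$ words of length $n$, its topological entropy is $\lim\frac1n\log w_n=\inf\frac1n\log w_n$. This number is the maximum of $h_\nu(\sigma)$ over the invariant probability measures $\nu$, and $\nu\mapsto h_\nu(\sigma)$ is upper semicontinuous in the weak-$*$ topology.
\end{itemize}

\section{The property $\cH_{c,\eps}$}\label{prop}

The following property plays the role of the property $\mathcal S_{n,p}$ of \cite{AACS}. It involves a single periodic orbit, so only one horseshoe has to be created at a time.

\begin{definition}
Let $c,\eps>0$. A diffeomorphism $f$ has \emph{property $\cH_{c,\eps}$} at a hyperbolic periodic point $q$ if it has a horseshoe $\La$, with base $\La_0$ and period $t$, such that:
\begin{itemize}
\item[a)] $\La$ is $c$-hyperbolic and contains a periodic point related to $q$;
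\item[b)] the entropy of $\La$ is greater than $c/2$;
\item[c)] $\frac1t\sum_{j=0}^{t-1}\dist(f^jx,O(q))<\eps$ for every $x\in\La_0$.
\end{itemize}
\end{definition}

\begin{remark}\label{open}
By (H1) and the persistence of homoclinic relations, every diffeomorphism near such an $f$ has property $\cH_{c,\eps}$ at the continuation of $q$.
\end{remark}

\begin{proposition}\label{perturb}
Let $O(q)$ be a $c$-hyperbolic periodic orbit of $f\in\Diff$, of index $i$, such that $H(q,f)$ has no $i$-dominated splitting. For each $\eps>0$, every neighborhood $\cU$ of $f$ contains a diffeomorphism that equals $f$ near $O(q)$ and has property $\cH_{c,\eps}$ at $q$.
\end{proposition}

We first derive the proposition from two lemmas, which are proved afterwards.

\begin{lemma}\label{angle}
Let $f$ and $q$ be as in Proposition \ref{perturb}, let $\cV$ be a neighborhood of $f$, and let $\delta>0$. Some $g\in\cV$ equals $f$ near $O(q)$ and has a transverse homoclinic point $x\notin O(q)$ of $O(q)$ with $\angle(x)<\delta$.
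\end{lemma}

\begin{lemma}\label{stair}
Let $r$ be a hyperbolic periodic point of $g$, of period $t$, related to a point $q\notin O(r)$. Put $L=Dg^t(r)$, and suppose that $g^t=L$ near $r$ in the exponential chart at $r$. Suppose also that, for some $c,\delta>0$,
\begin{equation}\label{hyp}
\angle(r)<\delta<\tfrac14,\qquad
\max\{\|L|E^s_r\|,\ \|L^{-1}|E^u_r\|\}<e^{-ct}\leq21^{-2}.
\end{equation}
Then every small enough ball $B$ centered at $r$ supports a diffeomorphism $\Theta$, with $\|D\Theta-I\|\leq4\delta$ in the chart, such that $\tilde g=g\circ\Theta$ satisfies:
\begin{itemize}
\item[(i)] $\tilde g=g$ near $O(q)\cup O(r)$, and $r$ is still related to $q$;
\item[(ii)] $\tilde g$ has a $c$-hyperbolic horseshoe of period $t$ and entropy greater than $c/2$, whose base $\La_0$ contains $r$;
\item[(iii)] $\tilde g^j(\La_0)\subset g^j(B)$ for $0\leq j<t$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{perturb}]
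Since $M$ is compact and composition is continuous, there are $0<\delta<1/4$ and an open neighborhood $\cV$ of $f$ with the following property. If $g\in\cV$, and $\Theta$ is supported in a ball of radius $\delta$ and satisfies $\|D\Theta-I\|\leq4\delta$ in the exponential chart at the center, then $g\circ\Theta\in\cU$.

Take $g\in\cV$ and $x$ from Lemma \ref{angle}, and the periodic points $r_j\to x$ of $g$ from (H2). Their periods tend to infinity, because $x$ is not periodic. By (H1), their orbits eventually lie in a single $c$-hyperbolic set, and $\angle(r_j)\to\angle(x)<\delta$. Hence, for large $j$, the point $r=r_j$ and its period $t$ satisfy \eqref{hyp}, and the mean of $\dist(\cdot,O(q))$ over $O(r)$ is less than $\eps$.

The germ $g^{-t}\circ L$ fixes $r$ and is tangent to the identity there. Cutting it off on a small ball gives a diffeomorphism $\Psi$, as $C^1$-close to the identity as we wish, that agrees with this germ near $r$. Replace $g$ by $g\circ\Psi$. Then $g^t=L$ near $r$, while $O(r)$ and $L$ are unchanged, $g\in\cV$, and $r$ is still related to $q$.

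Now apply Lemma \ref{stair} with $B$ of radius less than $\delta$, so that $\tilde g\in\cU$. Items a) and b) of the property follow from (i) and (ii). If $B$ is small enough, item c) follows from (iii) and the choice of $r$.
\end{proof}

\subsection{Proof of Lemma \ref{angle}}

Let $T$ be the set of transverse homoclinic points of $O(q)$ outside $O(q)$. It is not empty, for otherwise $H(q,f)=O(q)$ would have an $i$-dominated splitting. So $\overline T=H(q,f)$. For $y\in T$, let $E^s_y$ and $E^u_y$ be the tangent spaces of the invariant manifolds of $O(q)$.

If $\angle(y)<\delta$ for some $y\in T$, take $g=f$. Otherwise the projections $P_y$ onto $E^s_y$ along $E^u_y$ are uniformly bounded on $T$. Take $\eta$ from (F), choose $0<\theta\leq\eta$ with $\theta\|P_y\|\leq\eta$ for all $y\in T$, and then choose $n\geq1$ with
\[
4\theta^{-1}(1+\theta)^{1-n}<\delta.
\]
By (D1), there are $x\in T$ and unit vectors $v\in E^s_x$, $w\in E^u_x$ whose images $v_n=Df^nv$ and $w_n=Df^nw$ satisfy $|w_n|<2|v_n|$. Apply (F) to $Z=\{x,fx,\dots,f^{n-1}x\}$, with
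\[
B_x=\theta\langle\,\cdot\,,w\rangle v,\qquad B_y=\theta P_y\quad(y\in Z\setminus\{x\}),
\]
and with $\overline W$ disjoint from the compact set $(O(q)\cup O(x))\setminus Z$.

For the resulting $g\in\cV$, the orbit of $x$ is unchanged, so $x$ is still homoclinic. The unstable space at $x$ and the stable space at $f^nx$ are also unchanged. Each $I+B_y$ preserves $E^s_y$, so the stable space at $x$ is unchanged too, and $x$ is still transverse. The new unstable space at $f^nx$ contains
\[
Dg^n(x)w=w_n+\theta(1+\theta)^{n-1}v_n.
\]
The normalization of this vector differs from the unit stable vector $v_n/|v_n|$ by at most
\[
\frac{2|w_n|}{\theta(1+\theta)^{n-1}|v_n|}<\delta.
\]
Thus $f^nx$ is the required point. \qed

\subsection{Proof of Lemma \ref{stair}}

Identify $B$ with a ball centered at $0$ in $T_rM$. Take it so small that $g^t=L$ on $B$ and that $B,g(B),\dots,g^{t-1}(B)$ are pairwise disjoint and miss $O(q)$. Put $\lambda=e^{-ct}$, and fix unit vectors $v\in E^s_r$ and $w\in E^u_r$ with $|v-w|<\delta$.

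\smallskip
\emph{The support.} Let $\Gamma$ be the union of two transverse heteroclinic orbits, one from $O(q)$ to $O(r)$ and one from $O(r)$ to $O(q)$. Near $r$, the set $\Gamma$ consists of two sequences $(L^ky)_{k\geq0}$ and $(L^{-k}y')_{k\geq0}$, with $y\in E^s_r$ and $y'\in E^u_r$. Along each of them the norm drops by a factor greater than $100$ at every step. So, for small $\rho_0$, at most two points $z\in\Gamma$ satisfy $\rho_0\leq|z|\leq100\rho_0$. Therefore one of the three disjoint shells
\[
\{\rho\leq|z|\leq4\rho\},\qquad\rho=\rho_0,\ 5\rho_0,\ 25\rho_0,
\]
misses $\overline\Gamma=\Gamma\cup O(q)\cup O(r)$. Call it $S$. Rescaling the chart changes neither $L$ nor bounds on derivatives, so we may assume that $S=\{1\leq|z|\leq4\}\subset B$.

\smallskip
\emph{The staircase.} Let $N=\lfloor1/(21\lambda)\rfloor$, so that $N\geq21$, and take as alphabet
\[
A=\{0\}\cup\{2+j/N:\ 1\leq j\leq N\}\subset[0,3].
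\]
Choose a smooth function $\psi:\R\to\R$, vanishing outside $[1,4]$, such that $|\psi'|\leq4$ and
\[
\psi(s)=a\qquad\text{whenever }a\in A\text{ and }|s-a|\leq\tfrac1{3N}.
\]
This is possible because linear interpolation of the prescribed values has slopes of absolute value less than $4$; between consecutive nonzero steps the slope is $3$. Define
\[
\Theta(z)=z+\psi(|z|)\,(v-w).
\]
Then $\|D\Theta-I\|\leq4\delta<1$ and $\Theta$ is the identity outside $S$. So $\Theta$ preserves $B$ and extends to a diffeomorphism of $M$. The map $\tilde g=g\circ\Theta$ equals $g$ near $\overline\Gamma$, which gives (i). Moreover, $\tilde g^j(B)=g^j(B)$ for $0\leq j<t$, and $\tilde g^t=L\circ\Theta$ on $B$.

\smallskip
\emph{The horseshoe.} For $\omega\in A^\Z$, set
\[
\xi(\omega)=\sum_{k\geq0}\omega_k\,L^{-k}w+\sum_{k\geq1}\omega_{-k}\,L^kv.
\]
By \eqref{hyp}, the map $\xi$ is continuous and
\[
|\xi(\omega)-\omega_0w|\leq\frac{6\lambda}{1-\lambda}<7\lambda\leq\frac1{3N}.
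\]
Hence $\xi(\omega)\in B$, and $\psi(|z|)=\omega_0$ for all $z$ near $\xi(\omega)$. Near this point, then, $\Theta$ is the translation by $\omega_0(v-w)$, which replaces the term $\omega_0w$ of the series by $\omega_0v$. It follows that
\[
\tilde g^t(\xi(\omega))=L\Big(\sum_{k\geq1}\omega_kL^{-k}w+\sum_{k\geq0}\omega_{-k}L^kv\Big)=\xi(\sigma\omega),
\qquad D\tilde g^t(\xi(\omega))=L.
\]
The map $\xi$ is injective, since $\omega_k=\psi(|\tilde g^{kt}(\xi(\omega))|)$ for all $k\in\Z$. So $\La_0=\xi(A^\Z)$ is the base of a horseshoe of period $t$. It satisfies (iii) and contains $r$, the image of the zero sequence. The number of symbols is
\[
N+1>e^{ct}/21\geq e^{ct/2},
\]
so the entropy exceeds $c/2$. Finally, $D\tilde g^t=L$ at every point of $\La_0$. By \eqref{hyp}, the horseshoe is therefore $c$-hyperbolic, with the constant splitting $E^s_r\oplus E^u_r$ over its base. This proves (ii). \qed

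\section{A version of the main theorem for one index}\label{one}

\begin{proposition}\label{index}
There is a residual set $\cR_1\subset\Diff$ with the following property. If $f\in\cR_1$, if $p$ is a hyperbolic periodic point of index $i$, and if $H(p,f)$ has no $i$-dominated splitting, then $f|H(p,f)$ has no symbolic extension.
\end{proposition}

The obstruction comes from the next lemma, which is purely topological.

\begin{lemma}\label{count}
Let $f$ be a homeomorphism of a compact metric space $X$, let $\cP$ be a nonempty family of periodic orbits, and let $b>0$. Suppose that for all $O\in\cP$ and $\eps>0$ there is a horseshoe $\La\subset X$ of entropy at least $b$, whose periodic orbits all belong to $\cP$, and such that $\int\dist(\cdot,O)\,d\mu<\eps$ for every invariant probability measure $\mu$ on $\La$. Then $f$ has no symbolic extension.
\end{lemma}

\begin{proof}
Suppose that $\pi:Y\to X$ is a symbolic extension. For a nonempty compact invariant set $K\subset X$, let $h^\pi(K)$ be the topological entropy of the subshift $\pi^{-1}(K)$. The number $a=\inf_{O\in\cP}h^\pi(O)$ is finite. We claim that every horseshoe $\La$ as in the statement satisfies
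\begin{equation}\label{gain}
h^\pi(\La)\geq a+b.
\end{equation}

Let $\La$ have period $t$ and $N$ symbols. Split its base into $N$ pieces according to the symbol at position $0$. These pieces and their first $t-1$ images partition $\La$ into $Nt$ compact sets, and a point of $\La$ is determined by its itinerary. By compactness there is $\ell$ such that, for $y\in\pi^{-1}(\La)$, the word $y_{-\ell}\dots y_\ell$ determines the piece containing $\pi(y)$.

For $m\geq1$, the base contains $N^m$ fixed points of $f^{mt}$. They lie on at least $N^m/m$ distinct orbits, all in $\cP$. By (E), the preimage of each of these orbits has at least $e^{an}$ words of length $n=mt+2\ell$. No word occurs over two of these orbits. Indeed, it determines $mt$ consecutive terms of an itinerary, and these determine a fixed point of $f^{mt}$. So $\pi^{-1}(\La)$ has at least $e^{an}N^m/m$ words of length $n$. Letting $m\to\infty$, we get $h^\pi(\La)\geq a+\frac1t\log N$, which proves \eqref{gain}.

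Now fix $O\in\cP$. Let $\La_k$ be a horseshoe given by the hypothesis for $\eps=1/k$, and let $\nu_k$ be a measure of maximal entropy of $\pi^{-1}(\La_k)$. Any accumulation point $\nu$ of $(\nu_k)$ satisfies $\int\dist(\pi(y),O)\,d\nu(y)=0$, so it is supported on $\pi^{-1}(O)$. By (E) and \eqref{gain},
\[
h^\pi(O)\geq h_\nu(\sigma)\geq a+b.
\]
Taking the infimum over $O\in\cP$ gives $a\geq a+b$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{index}]
Fix a countable base of open sets of $M$. Given $V$ in this base, an integer $\tau\geq1$ and rationals $c,\eps>0$, let $\cO(V,\tau,c,\eps)$ be the set of diffeomorphisms that have property $\cH_{c,\eps}$ at some hyperbolic periodic point of period $\tau$ in $V$. By Remark \ref{open} this set is open, so its boundary is nowhere dense. Let $\cR_1$ be the complement of the union of these countably many boundaries.

Let $f\in\cR_1$ and $p$ be as in the statement. Choose a rational $c>0$ such that $O(p)$ is $c$-hyperbolic, and let $\cP$ be the family of $c$-hyperbolic periodic orbits related to $O(p)$. It contains $O(p)$.

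Take $O(q)\in\cP$, of period $\tau$, and a rational $\eps>0$. Since $q$ is hyperbolic, some $V$ in the base contains $q$ and no other fixed point of $f^\tau$. The point $q$ has index $i$ and $H(q,f)=H(p,f)$. So, by Proposition \ref{perturb}, $f$ lies in the closure of $\cO(V,\tau,c,\eps)$. As $f$ is not on the boundary of this set, it belongs to it. By the choice of $V$, this means that $f$ itself has property $\cH_{c,\eps}$ at $q$.

Let $\La$ be the corresponding horseshoe. By item a), all its periodic orbits belong to $\cP$. They are dense in $\La$, so $\La\subset H(p,f)$. By item b), its entropy exceeds $c/2$. By item c), $\int\dist(\cdot,O(q))\,d\mu<\eps$ for every invariant probability measure $\mu$ on $\La$. Thus Lemma \ref{count} applies with $X=H(p,f)$ and $b=c/2$.
\end{proof}

\section{From symbolic extensions to good decompositions}\label{end}

\begin{proof}[Proof of Theorem \ref{main}]
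Let $\cR=\cR_0\cap\cR_1$, with $\cR_0$ from (G) and $\cR_1$ from Proposition \ref{index}. Let $f\in\cR$, and let $H$ be a homoclinic class such that $f|H$ has a symbolic extension. Denote by $\alpha$ and $\beta$ its extreme indices. By (G), for each $\alpha\leq i\leq\beta$ there is a hyperbolic periodic point $p_i\in H$ of index $i$, and $H(p_i,f)=H$. By Proposition \ref{index}, $H$ has an $i$-dominated splitting for each such $i$. By (D2), these splittings combine into a good decomposition.
\end{proof}

\begin{remark}
No central bundle of this decomposition is hyperbolic, since each is expanded along $O(p_\alpha)$ and contracted along $O(p_\beta)$. This gives the formulation in the abstract.
\end{remark}

\end{document}
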